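\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate{label={\normalfont(\arabic*)}}

\newcommand{\form}[1]{\langle #1\rangle}
\newcommand{\pfister}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\an}{\mathrm{an}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

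\title[Forms of dimension $2^n+2^{n-1}$ in $I^n$ in characteristic 2]
{A short proof of Scully's theorem on bilinear forms of dimension
$2^n+2^{n-1}$ in $I^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a field of characteristic $2$, and let $I(F)$ be the fundamental
ideal in its Witt ring of symmetric bilinear forms. Scully proved in 2024
that, for $n\geq 2$, every anisotropic form of dimension $2^n+2^{n-1}$ with
class in $I^n(F)$ is the product of an $(n-2)$-fold Pfister form and an Albert
form. His proof rests on the splitting theory of quasilinear quadratic forms
over function fields of quadrics, and on Kato's solution of Milnor's
conjecture. We give a short proof that needs only Witt decomposition, the
first properties of Pfister forms, and linear algebra over $F^2$. The main
tool is a version of the Arason--Pfister Hauptsatz in which the values of a
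form are counted modulo a subfield.
\end{abstract}

\maketitle

\section{Introduction}\label{SECintro}

Let $F$ be a field, let $W(F)$ be its Witt ring of symmetric bilinear forms,
and let $I^n(F)$ be the $n$th power of the ideal of even-dimensional classes.
By the Hauptsatz of Arason and Pfister (\cite{AP}), a non-zero anisotropic
form with class in $I^n(F)$ has dimension at least $2^n$, and is similar to a
Pfister form if it attains this bound. By work of Vishik, the next dimension
that can occur for $n\geq2$ is $2^n+2^{n-1}$, and Karpenko later found all the
possible dimensions below $2^{n+1}$ (see \cite{Karpenko}; for these results in
characteristic $2$, see \cite{Laghribi2,Scully}). Call a $6$-dimensional form
of trivial discriminant an \emph{Albert form}. The forms of the second
smallest dimension are expected to arise from Albert forms as follows.

\begin{conjecture}\label{CONJ}
Let $n\geq 2$. Every anisotropic symmetric bilinear form of dimension
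$2^n+2^{n-1}$ whose class lies in $I^n(F)$ is isometric to the tensor product
of an $(n-2)$-fold Pfister form and an Albert form.
\end{conjecture}

The case $n=2$ is immediate. In characteristic not $2$, the case $n=3$ is a
theorem of Pfister (\cite{Pfister}), and the statement was conjectured for
$n=4$ by Hoffmann (\cite[Conj.~2]{Hoffmann}). For general $n$ it has been
verified over certain special fields by Lorenz (\cite{Lorenz}) and, by way of
Reed--Muller codes, by Huang, Ofek and Reichstein (\cite[\S6]{HOR}). In
characteristic $2$, Scully settled the problem completely:

\begin{theorem}[{\cite[Thm.~1.3]{Scully}}]\label{THMmain}
Conjecture \ref{CONJ} is true over every field of characteristic $2$.
\end{theorem}

The proof in \cite{Scully} is the only earlier one that we know of. It first
shows that the associated quasilinear quadratic form has a large quasi-Pfister
factor. This uses two theorems on the isotropy of quasilinear forms over field
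extensions (\cite[Thms.~2.7 and 5.7]{Scully}), Laghribi's description of Witt
kernels of function fields of quadrics (\cite{Laghribi1}), the dimension gap
theorem, and a classification of the quasilinear forms whose first isotropy
index is a quarter of their dimension. Kato's theorem (\cite{Kato}) is then
used to pass back to the bilinear form.

The purpose of this article is to prove Theorem \ref{THMmain} without any of
these results, and without extending the ground field. One may assume that
$[F:F^2]$ is finite. Then $I^n(F)=0$ for large $n$, so one can argue by
\emph{descending} induction on $n$, passing from a form $\fb$ to the
anisotropic part of $\fb\perp c\fb$ for a suitable scalar $c$. We do this
twice. The first induction (\S\ref{SECHauptsatz}) proves a Hauptsatz modulo a
hyperplane, whose equality case produces Pfister subforms. The second
(\S\ref{SECmain}) shows that a form as in Conjecture \ref{CONJ} has a subform
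similar to an $(n-1)$-fold Pfister form. The usual Hauptsatz and the gap
between $2^n$ and $2^n+2^{n-1}$ are obtained along the way. The higher
dimension gaps, which are also studied in \cite{Scully}, are neither needed
nor treated here.

The two inductions are the contribution of this article; the other steps have
known sources. The deduction of the theorem from the existence of the Pfister
subform follows Hoffmann (\cite[Prop.~4.1]{Hoffmann}) and Lorenz
(\cite[\S2]{Lorenz}), who work in characteristic not $2$, and it includes the
linkage argument of Elman and Lam (\cite{EL}). The study of value sets as
vector spaces over $F^2$ is classical (see \cite{Milnor,HL}). Lemma
\ref{LEMsubforms} is essentially \cite[Lem.~3.2]{Scully}, and the two cases in
Proposition \ref{PROPkey} correspond to the two cases of Scully's proof.
Finally, we were guided by an analogy with the words of small weight in
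Reed--Muller codes, classified by Kasami and Tokura (\cite{KT}), under which
$\fb\perp c\fb$ corresponds to a finite difference of a Boolean function.
Nothing from these sources is assumed below: apart from the textbook facts (W)
and (P) in \S\ref{SUBSECforms}, everything is proved.

\section{Preliminaries}\label{SECprelims}

From now on, $F$ is a field of characteristic $2$ and $k:=F^2$ is its subfield
of squares.

\subsection{Symmetric Bilinear Forms}\label{SUBSECforms}
A \emph{form} is a non-degenerate symmetric bilinear form on a
finite-dimensional $F$-vector space, and a \emph{subform} is a form isometric
to an orthogonal summand. We write $[\fb]$ for the class of a form $\fb$ in
$W(F)$, and $D(\fb)$ for the set of all its values $\fb(v,v)$, including $0$.
An \emph{$n$-fold Pfister form} is a product
$\pfister{a_1,\dots,a_n}:=\form{1,a_1}\otimes\cdots\otimes\form{1,a_n}$ with
$a_i\in F^\times$; for $n=0$ this is $\form{1}$. Its non-zero scalar multiples
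are called \emph{general} $n$-fold Pfister forms. A non-zero anisotropic form
$\fb$ is \emph{round} if $c\fb\simeq\fb$ for all non-zero $c\in D(\fb)$. We
use the following facts freely (see \cite[Ch.~I]{EKM}).

\begin{itemize}
\item[(W)] Every form $\fb$ is the orthogonal sum of an anisotropic form
$\fb_\an$ and some isotropic planes. Isotropic planes have class $0$; in
particular $2=0$ in $W(F)$. Anisotropic forms with the same class are
isometric.
\item[(P)] An anisotropic Pfister form is round, and an isotropic one has
class $0$. For $n\geq1$, the classes of the $n$-fold Pfister forms generate
$I^n(F)$ additively.
\end{itemize}

\subsection{Value Spaces}
The map $v\mapsto\fb(v,v)$ is additive, and is semilinear with respect to the
squaring isomorphism $F\to k$. Thus $D(\fb)$ is a $k$-subspace of $F$, and
$\dim_kD(\fb)\leq\dim\fb$, with equality exactly when $\fb$ is anisotropic. We
have $D(\fb\perp\fc)=D(\fb)+D(\fc)$. Hence the sum of two anisotropic forms is
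isotropic if and only if they have a common non-zero value. Note also that
$D(\pfister{a_1,\dots,a_n})$ is the field $k(a_1,\dots,a_n)$.

For an anisotropic form $\fb$ and a scalar $c\in F^\times$, we put
\[ \Delta_c\fb:=(\fb\perp c\fb)_\an. \]
This form is zero if and only if $c\fb\simeq\fb$. If $[\fb]\in I^n(F)$, then
$[\Delta_c\fb]\in I^{n+1}(F)$.

\begin{lemma}\label{LEMdelta}
Let $\fb$ be an anisotropic form, let $V=D(\fb)$, and let $c\in F^\times$.
Then:
\begin{enumerate}
\item $D(\Delta_c\fb)\subseteq V+cV$;
\item $cV\subseteq V+D(\Delta_c\fb)$;
\item $\dim_k(V+cV)\leq\dim\fb+\frac12\dim\Delta_c\fb$.
\end{enumerate}
\end{lemma}

\begin{proof}
The form $\fb\perp c\fb$ has value space $V+cV$. It is the sum of
$\Delta_c\fb$ and $\dim\fb-\frac12\dim\Delta_c\fb$ isotropic planes, each with
a value space of dimension at most $1$. This gives (1) and (3). Part (2) holds
because $c\fb\simeq(\fb\perp\Delta_c\fb)_\an$.
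\end{proof}

\section{Subforms of Anisotropic Forms}\label{SECsubforms}

A subform of a given anisotropic form is determined by its values, and so is
its complement.

\begin{lemma}\label{LEMsubforms}
Let $\fb$ be an anisotropic form and $S$ a $k$-subspace of $D(\fb)$. Then
$\fb\simeq\fs\perp\ft$ for some forms $\fs$ and $\ft$ with $D(\fs)=S$. Both
$\fs$ and $\ft$ are unique up to isometry.
\end{lemma}

\begin{proof}
The map $v\mapsto\fb(v,v)$ is a semilinear bijection onto $D(\fb)$. So there
is exactly one subspace of the underlying space whose set of values is $S$.
The restriction of $\fb$ to this subspace is anisotropic, hence
non-degenerate. We can, and must, take for $\fs$ and $\ft$ the restrictions of
$\fb$ to this subspace and to its orthogonal complement.
\end{proof}

This leads to a simple way of recognizing Pfister forms.

\begin{lemma}\label{LEMround}
Let $\fr$ be an anisotropic round form.
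\begin{enumerate}
\item If $\fr\simeq\fp\perp\fq$ with $\fp$ a Pfister form, and if
$0\neq z\in D(\fq)$, then $\fp\otimes\pfister{z}$ is a subform of $\fr$.
\item If $\fp$ is a Pfister subform of $\fr$, then $\fr$ is the tensor product
of $\fp$ and a Pfister form.
\item $\fr$ is a Pfister form.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For non-zero $c\in D(\fp)$ we have $\fr\simeq c\fr\simeq\fp\perp c\fq$,
and so $c\fq\simeq\fq$ by Lemma \ref{LEMsubforms}. Therefore
$zD(\fp)\subseteq D(\fq)$, and $\fq$ has a subform $\fs$ with
$D(\fs)=zD(\fp)$. Now $\fs$ and $z\fp$ are subforms of $\fr\simeq z\fr$ with
the same values. Hence $\fs\simeq z\fp$, and $\fp\perp z\fp$ is a subform of
$\fr$.

(2) Apply (1) repeatedly until the complement is zero.

(3) If $0\neq c\in D(\fr)$, then $c^2\in D(c\fr)=D(\fr)$. So $\form{1}$ is a
subform of $\fr$, and (2) applies.
\end{proof}

\section{The Hauptsatz Modulo a Hyperplane}\label{SECHauptsatz}

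In this section we assume that $[F:k]$ is finite, say $[F:k]=2^m$. Every form
of dimension greater than $2^m$ is then isotropic, so (P) gives
\begin{equation}\label{EQvanishing}
I^n(F)=0\qquad\text{for all }n>m.
\end{equation}
For an anisotropic form $\fb$ and a $k$-subspace $U\subseteq F$, let
\[ d_U(\fb):=\dim_k\,(D(\fb)+U)/U. \]
The next theorem will be used with $(E,U)=(F,0)$, and with $U=E$ a subfield of
index $2$.

\begin{theorem}\label{THMrelative}
Let $k\subseteq E\subseteq F$ be an intermediate field, and let $U\subseteq F$
be an $E$-subspace with $\dim_E F/U=1$. Let $n\geq1$, and let $\fb$ be an
anisotropic form with $[\fb]\in I^n(F)$ and $D(\fb)\not\subseteq U$. Then
\[ d_U(\fb)\geq \frac{2^n}{[F:E]}. \]
If equality holds, then $\fb$ has a general Pfister subform of dimension
$d_U(\fb)$.
\end{theorem}

\begin{proof}
Let $\overline V\neq 0$ be the image of $D(\fb)$ in $F/U$. For
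$c\in E^\times$, Lemma \ref{LEMdelta}(1) gives
\begin{equation}\label{EQdoubling}
d_U(\Delta_c\fb)\leq\dim_k(\overline V+c\overline V)
=2d_U(\fb)-\dim_k(\overline V\cap c\overline V).
\end{equation}
We prove the bound by descending induction on $n$. It is vacuous for $n>m$ by
\eqref{EQvanishing}, so let $n\leq m$. If $D(\Delta_c\fb)\not\subseteq U$ for
some $c\in E^\times$, then $d_U(\Delta_c\fb)\geq2^{n+1}/[F:E]$ by induction,
and the bound follows from \eqref{EQdoubling}. Otherwise, Lemma
\ref{LEMdelta}(2) shows that $c\overline V\subseteq\overline V$ for all
$c\in E^\times$. Then $\overline V=F/U$, and
$d_U(\fb)=[E:k]=2^m/[F:E]\geq 2^n/[F:E]$.

Suppose now that equality holds. By Lemma \ref{LEMsubforms}, we can write
$\fb\simeq\fs\perp\ft$ with $D(\fs)=D(\fb)\cap U$. Then $D(\ft)\cap U=0$ and
$\dim\ft=d_U(\fb)$. Let $t$ and $t'$ be non-zero values of $\ft$. Since $F/U$
is a line over $E$, there is a $c\in E^\times$ with $ct-t'\in U$. Then
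$\overline V\cap c\overline V\neq0$, so $d_U(\Delta_c\fb)<2^{n+1}/[F:E]$ by
\eqref{EQdoubling}. The bound for $n+1$ now forces
$D(\Delta_c\fb)\subseteq U$. The form
\[ \fu:=(\Delta_c\fb\perp\fs\perp c\fs)_\an \]
therefore takes its values in $U$, so that $\ft\perp\fu$ is anisotropic. Since
$[\ft\perp\fu]=[c\ft]$, we get $\ft\perp\fu\simeq c\ft$, and comparing
dimensions gives $\ft\simeq c\ft$. In particular $ct-t'\in D(\ft)\cap U=0$,
that is, $c=t'/t$. Keeping $t$ fixed and letting $t'$ vary, we see that
$t^{-1}\ft$ is round. It is thus a Pfister form by Lemma \ref{LEMround}(3).
\end{proof}

Taking $E=F$ and $U=0$, we recover the classical statement.

\begin{corollary}[Hauptsatz]\label{CORHauptsatz}
A non-zero anisotropic form with class in $I^n(F)$ has dimension at least
$2^n$. If its dimension is $2^n$, then it is a general $n$-fold Pfister form.
\end{corollary}

\section{Proof of Conjecture \ref{CONJ} in Characteristic 2}\label{SECmain}

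The main step establishes the second dimension gap and finds a large Pfister
subform in a single induction.

\begin{proposition}\label{PROPkey}
Assume that $[F:k]$ is finite. Let $n\geq2$, and let $\fb$ be an anisotropic
form with $[\fb]\in I^n(F)$ and $2^n<\dim\fb\leq2^n+2^{n-1}$. Then
$\dim\fb=2^n+2^{n-1}$, and $\fb$ has a general $(n-1)$-fold Pfister subform.
\end{proposition}

\begin{proof}
We use descending induction on $n$, the statement being vacuous for large $n$
by \eqref{EQvanishing}. Put $d:=\dim\fb$. Scaling $\fb$ affects neither the
hypotheses nor the conclusion, so suppose for the moment that $1\in D(\fb)$.
As $d$ is not a power of $2$, Lemma \ref{LEMround}(3) shows that $\fb$ is not
round. Choose a non-zero $a\in D(\fb)$ with $\Delta_a\fb\neq0$. Since $a$ is a
value of both $\fb$ and $a\fb$, we have
\[ \dim\Delta_a\fb<2d\leq2^{n+1}+2^n. \]
The induction hypothesis now gives $\dim\Delta_a\fb\leq2^{n+1}$, so
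$\Delta_a\fb$ is a general $(n+1)$-fold Pfister form by Corollary
\ref{CORHauptsatz}.

We no longer need $1\in D(\fb)$. Since $\Delta_a(x\fb)\simeq x\Delta_a\fb$ for
$x\in F^\times$, we may rescale $\fb$ so that $\Delta_a\fb$ is a Pfister form.
Then $L:=D(\Delta_a\fb)$ is a field of degree $2^{n+1}$ over $k$. Put
$V:=D(\fb)$. There are two cases.

\medskip
\noindent\emph{Case 1: $V\not\subseteq L$.}
Parts (1) and (3) of Lemma \ref{LEMdelta} give
$\dim_k(V+L)\leq\dim_k(V+aV)\leq d+2^n$. Subtracting $\dim_kL=2^{n+1}$, we get
$d_L(\fb)\leq d-2^n$. Pick $v_1\in V\setminus L$, and adjoin further elements
one at a time to write $F=L(v_1,\dots,v_r)$ with $[F:L]=2^r$. The field
$E:=L(v_2,\dots,v_r)$ has index $2$ in $F$ and does not contain $v_1$. Theorem
\ref{THMrelative}, applied with $U=E$, yields
\[ 2^{n-1}\leq d_E(\fb)\leq d_L(\fb)\leq d-2^n\leq2^{n-1}. \]
Equality thus holds throughout. Hence $d=2^n+2^{n-1}$, and the equality case
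of the same theorem provides the required subform.

\medskip
\noindent\emph{Case 2: $V\subseteq L$.}
As $d<2^{n+1}$, some $k$-hyperplane $H$ of $L$ contains $V$. The space
\[ K:=\{c\in L\mid cV\subseteq H\} \]
is cut out of $L$ by $d$ linear equations over $k$, so
$\dim_kK\geq2^{n+1}-d\geq2^{n-1}$. If $0\neq c\in K$, then
$D(\Delta_c\fb)\subseteq V+cV\subseteq H$, and so
$\dim\Delta_c\fb<2^{n+1}$. By Corollary \ref{CORHauptsatz}, this means that
$\Delta_c\fb=0$, that is, $c\fb\simeq\fb$. It follows that
$K=\{c\in L\mid cV\subseteq V\}$. This is a $k$-subalgebra of $L$, hence a
field, and $V$ is a vector space over it. So $[K:k]$ is a power of $2$ which
divides $d$ and is at least $2^{n-1}$. Given the range of $d$, we must have
$d=2^n+2^{n-1}$ and $[K:k]=2^{n-1}$.

Choose a non-zero $t\in V$, and let $\ft$ be the subform of $\fb$ with
$D(\ft)=tK$. For $c\in K^\times$, the form $c\ft$ is a subform of
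$c\fb\simeq\fb$ with the same values as $\ft$, so $c\ft\simeq\ft$ by Lemma
\ref{LEMsubforms}. Thus $t^{-1}\ft$ is round of dimension $2^{n-1}$, and it is
an $(n-1)$-fold Pfister form by Lemma \ref{LEMround}(3).
\end{proof}

It remains to carry out the linkage argument mentioned in \S\ref{SECintro}.
The field $F$ is once more an arbitrary field of characteristic $2$.

\begin{proof}[Proof of Theorem \ref{THMmain}]
Let $n\geq2$, and let $\fb$ be anisotropic of dimension $2^n+2^{n-1}$ with
$[\fb]\in I^n(F)$. By (W) and (P), some orthogonal sum of $n$-fold Pfister
forms is isometric to the sum of $\fb$ and some isotropic planes. The entries
of the Pfister forms, the form $\fb$, the planes with an isotropic vector in
each, and the isometry are all defined over a finitely generated subfield
$F_0\subseteq F$. So $\fb$ comes from an anisotropic form over $F_0$ with
class in $I^n(F_0)$, and it suffices to factor that form. Since $[F_0:F_0^2]$
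is finite, we may assume that $[F:k]$ is finite. We may also scale $\fb$,
because scalar multiples of Albert forms are Albert forms.

By Proposition \ref{PROPkey}, we may then suppose that $\fb\simeq\ft\perp\fs$
with $\ft$ an $(n-1)$-fold Pfister form. Choose a non-zero $z\in D(\fs)$, and
set
\[ \fp_1:=\ft\otimes\pfister{z},\qquad \fe:=(\fs\perp z\ft)_\an. \]
Then $[\fb]=[\fp_1]+[\fe]$, so $[\fe]\in I^n(F)$. Since $z$ is a value of both
$\fs$ and $z\ft$, we have $\dim\fe<2^n+2^{n-1}$, and hence $\dim\fe\leq2^n$ by
Proposition \ref{PROPkey}. As $\dim\fb>2^n$, neither $[\fp_1]$ nor $[\fe]$ is
zero. So $\fp_1$ is anisotropic, and Corollary \ref{CORHauptsatz} shows that
$\fe$ is a scalar multiple of an anisotropic $n$-fold Pfister form $\fp_2$. As
$\dim\fb<2^{n+1}$, the forms $\fp_1$ and $\fe$ have a common non-zero value
$x$. By roundness, $\fp_1\simeq x\fp_1$ and $\fe\simeq x\fp_2$. After scaling
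$\fb$ by $x^{-1}$, we therefore have
\[ [\fb]=[\fp_1]+[\fp_2]. \]

Let $\fc$ be a common Pfister subform of $\fp_1$ and $\fp_2$ of largest
dimension (possibly $\form{1}$). By Lemma \ref{LEMround}(2), we have
$\fp_i\simeq\fc\otimes\fq_i$ for Pfister forms $\fq_i=\form{1}\perp\fq_i'$. If
$\fc\otimes\fq_1'$ and $\fc\otimes\fq_2'$ had a common non-zero value $y$,
then $\fc\otimes\pfister{y}$ would be a larger common Pfister subform, by
Lemma \ref{LEMround}(1). So their orthogonal sum is anisotropic. Its class is
$[\fp_1]+[\fp_2]$, whence
\[ \fb\simeq\fc\otimes\fd,\qquad\text{where }\fd:=\fq_1'\perp\fq_2'. \]
Comparing dimensions gives $2^n+2^{n-1}=2^{n+1}-2\dim\fc$, so $\fc$ is an
$(n-2)$-fold Pfister form. Each $\fq_i$ is then a $2$-fold Pfister form
$\pfister{a_i,b_i}$, and
$\fd\simeq\form{a_1,b_1,a_1b_1,a_2,b_2,a_2b_2}$ is an Albert form.
\end{proof}

\end{document}
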